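\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\vu}{\mathbf u}
\newcommand{\vf}{\mathbf f}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Compressible Darcy law in random porous media]{Darcy's law for compressible Navier--Stokes flows in random porous media, without an inverse of divergence}
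\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Darcy's law and the porous medium equation from the compressible Navier--Stokes equations in a stationary ergodic medium whose solid part fills a positive fraction of space. The grains need not be separated, the pores need not be smooth, and their connectivity need not be quantified. The result holds almost surely for all finite energy weak solutions. Provided the permeability is positive, it covers overlapping Poisson balls for adiabatic exponents $\gamma>2$, and media with bounded pores for all $\gamma>3/2$. The main tool is a decomposition of truncated pressures, which replaces the Bogovski\u{\i} operator of the perforated domain.
\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the effective equations for a viscous gas seeping through a random porous medium. The gas occupies $D_\e=D\cap\e F$, where $D\subset\R^3$ is bounded and $F$ is a stationary random open set. In the model example, the solid consists of balls $B_{\e r_j}(\e z_j)$ with Poisson distributed centres and random radii. Bella and Oschmann \cite{BO} studied such perforations with radii $\e^\alpha r_j$, $\alpha>3$, and showed that for large $\gamma$ and $\alpha$ they are invisible in the limit. We take $\alpha=1$. Then the balls overlap, fill a positive fraction of space, and govern the flow. We prove that the density converges strongly to a solution of the porous medium equation and that the velocity obeys Darcy's law.

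The earlier derivations of these laws for a compressible fluid rest on an inverse of the divergence in $D_\e$, or on the closely related restriction operator, with norm $O(\e^{-1})$. Such a bound cannot be expected for Poisson balls. A chamber linked to the remaining pores by a narrow throat makes the local norm of the operator large, and arbitrarily narrow throats occur with positive density. We show that the operator is not needed.

\medskip
For incompressible flows in periodic media, Darcy's law was proved by Tartar \cite{Ta} and Allaire \cite{Al89}. Allaire \cite{Al90} also classified the limits for holes of size $\e^\alpha$: Darcy's law for $\alpha<3$, Brinkman's law for $\alpha=3$, and unchanged equations for $\alpha>3$. Beliaev and Kozlov \cite{BK} treated the Stokes system in random media under assumptions on the pore geometry, and Giunti \cite{Gi} treated random balls of vanishing volume fraction. Heida \cite{He} discusses the obstacles to uniform extension operators in random geometries.

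For compressible flows, much of the literature concerns tiny holes; see \cite{BO,OP} and the references there. The case $\alpha=1$ was first solved by Masmoudi \cite{Ma}, for $\gamma\ge3$, and extended to heat conducting fluids in \cite{FNT}. H\"ofer, Ne\v{c}asov\'a and Oschmann \cite{HNO} obtained rates for $\gamma\ge2$ when the limit is regular, and pointed to $3/2<\gamma<2$ as an open range. Gahn, Bhandari, Ne\v{c}asov\'a and Neuss-Radu \cite{GBNN} reached $\gamma>9/5$ for conservative forces. The last two papers allow other scalings of the inertia; we keep that of \cite{Ma}. In all four works the medium is periodic and regular. To our knowledge, Theorem~\ref{thm:main} is the first derivation of the compressible Darcy law in a random medium. For bounded pores it includes the monatomic gas, $\gamma=5/3$, which these works do not reach even in the periodic case.

\medskip
The proof has three parts. First, we estimate bounded monotone functions of the density instead of the pressure. We use the test function behind the effective viscous flux of Lions \cite{Li} and Feireisl \cite{Fe}, but only on the balls of a Whitney cover of $D_\e$. This gives a weighted and truncated version of the decomposition $H^1+\e L^2$ of the pressure in \cite{Ma}. A related use of distance weights for the divergence in irregular domains appears in \cite{DMRT}. Second, compactness comes from the permeability. Connectedness makes the density locally constant on the pore scale, as in Zhikov's work \cite{Zh}. Tartar's oscillating solenoidal fields, combined with the argument behind Ne\v{c}as' inequality, then exclude oscillations on all intermediate scales at once. Third, for Poisson balls we obtain the required integrability of these fields by inserting one more ball and applying Mecke's formula.

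\section{Setting and the Main Results}\label{sec:setting}

Let $(\tau_y)_{y\in\R^3}$ be a measurable, measure preserving and ergodic group acting on a probability space $(\Omega,\mathbb P)$. A field $g$ is \emph{stationary} if $g(y,\omega)=g(0,\tau_y\omega)$, and we write $\E g=\E g(0,\cdot)$. The pore space is a random open set with $F(\tau_y\omega)=F(\omega)-y$. We put
\[
S=\R^3\setminus F,\qquad d(y)=\dist(y,S),\qquad \delta=\min\{d,1\},\qquad \theta=\mathbb P(0\in F),
\]
and assume:
\begin{enumerate}[label=(A\arabic*)]
\item Almost surely $F$ is nonempty and connected.
\item The solid is \emph{thick}: there is $c_0>0$ such that almost surely $|S\cap B_r(y)|\ge c_0r^3$ for all $y\in\partial F$ and $0<r\le1$.
\item $\E d^m<\infty$ for all $m\in\N$.
\end{enumerate}
By (A1), $\theta>0$; closed cavities are counted as solid. Condition (A2) holds for every locally finite union of balls with radii bounded below, however they touch or overlap. Nothing is assumed about the width of the throats.

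Let $\cH$ be the space of stationary vector fields $w$ with realizations in $H^1_{\rm loc}(\R^3)$, with $w=0$ a.e.\ in $S$, and with $\|w\|_{\cH}^2=\E|\nabla w|^2<\infty$. Let $\cV=\{w\in\cH:\dv w=0\}$. By \eqref{eq:hardyE} below, $\cH$ is a Hilbert space on which $w\mapsto\E w$ is continuous. Given the shear viscosity $\mu>0$ and $\xi\in\R^3$, define the corrector $w_\xi\in\cV$ and the permeability $K$ by
\begin{equation}\label{eq:cell}
\mu\,\E[\nabla w_\xi:\nabla w]=\xi\cdot\E w\quad\text{for all }w\in\cV,\qquad K\xi=\E w_\xi .
\end{equation}
The matrix $K$ is symmetric and $K\xi\cdot\xi=\mu\|w_\xi\|_\cH^2$. Our last assumption is
\begin{enumerate}[label=(A\arabic*),start=4]
\item $K$ is positive definite, and $\E|w_\xi|^2<\infty$ for all $\xi$.
\end{enumerate}
The second half of (A4) is automatic if $d$ is bounded, by \eqref{eq:hardyE}, and for Poisson balls, by Theorem~\ref{thm:poisson}.

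\medskip
Let $D$ be a bounded Lipschitz domain, $D_\e=D\cap\e F$, $Q=(0,T)\times D$ and $Q_\e=(0,T)\times D_\e$. Consider
\begin{equation}\label{eq:NS}
\begin{aligned}
\partial_t\rho_\e+\dv(\rho_\e\vu_\e)&=0&&\text{in }Q_\e,\\
\e^4\big(\partial_t(\rho_\e\vu_\e)+\dv(\rho_\e\vu_\e\otimes\vu_\e)\big)+\nabla p(\rho_\e)&=\e^2\dv\mathbb S(\nabla\vu_\e)+\rho_\e\vf&&\text{in }Q_\e,\\
\vu_\e&=0&&\text{on }(0,T)\times\partial D_\e .
\end{aligned}
\end{equation}
Here $p(\rho)=a\rho^\gamma$ with $a>0$, and $\dv\mathbb S(\nabla\vu)=\mu\Delta\vu+(\frac\mu3+\nu)\nabla\dv\vu$ with $\nu\ge0$. This is the Navier--Stokes system of a fixed gas, written for the physical time $t/\e^2$ and the physical velocity $\e^2\vu_\e$. All functions on $D_\e$ are extended by zero.

\begin{defin}
A pair $\rho_\e\in L^\infty(0,T;L^\gamma(D_\e))$, $\rho_\e\ge0$, $\vu_\e\in L^2(0,T;H^1_0(D_\e))$ is a \emph{finite energy weak solution} with initial density $\rho_{0,\e}$ and initial energy $E_{0,\e}\ge\int p(\rho_{0,\e})/(\gamma-1)$ if the following holds. The momentum equation is satisfied in $\mathcal D'(Q_\e)$. With $\hat b(s)=sb'(s)-b(s)$,
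\begin{equation}\label{eq:ren}
\int_0^T\!\!\int b(\rho_\e)(\partial_t\Phi+\vu_\e\cdot\nabla\Phi)-\hat b(\rho_\e)\Phi\dv\vu_\e=-\int b(\rho_{0,\e})\Phi(0)
\end{equation}
for all $\Phi\in C_c^\infty([0,T)\times\R^3)$, both for $b(s)=s$ and for all $b\in C^1([0,\infty))$ that vanish at $0$ and are constant for large $s$. Finally, for a.e.\ $t$,
\begin{equation}\label{eq:energy}
\int\Big(\frac{\e^4}2\rho_\e|\vu_\e|^2+\frac{p(\rho_\e)}{\gamma-1}\Big)(t)+\e^2\int_0^t\!\!\int\mathbb S(\nabla\vu_\e):\nabla\vu_\e\le E_{0,\e}+\int_0^t\!\!\int\rho_\e\vf\cdot\vu_\e .
\end{equation}
\end{defin}

For $\gamma>3/2$ such solutions exist without any smoothness of the domain \cite{FNP}. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A4)} and one of the following conditions:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\gamma>2$ and $\vf\in L^\infty(Q)$;
\item $\gamma>3/2$, $d$ is bounded by a deterministic constant, and $\vf=\nabla\Psi$ with $\Psi\in W^{1,\infty}(D)$.
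\end{enumerate}
Then the following holds for almost every $\omega$. Let $[\rho_\e,\vu_\e]$ be any finite energy weak solutions of \eqref{eq:NS} with $\sup_\e E_{0,\e}<\infty$. Every sequence $\e\to0$ has a subsequence along which $\rho_{0,\e}\weak\theta\rho_0$ in $L^\gamma(D)$ and
\[
\|\rho_\e-\rho\|_{L^s(Q_\e)}\to0\quad(1\le s<\gamma),\qquad \vu_\e\weak\vu\ \text{ in }L^2(0,T;L^s(D))\quad(1<s<2).
\]
The limit satisfies $\rho\in L^\infty(0,T;L^\gamma(D))$, $p(\rho)\in L^2(0,T;H^1(D))$ and Darcy's law
\begin{equation}\label{eq:darcy}
\vu=K\big(\rho\vf-\nabla p(\rho)\big)\quad\text{a.e.\ in }\{\rho>0\}.
\end{equation}
It solves the porous medium equation with no-flux boundary condition: for all $\Phi\in C_c^\infty([0,T)\times\R^3)$,
\begin{equation}\label{eq:PME}
\int_Q\theta\rho\,\partial_t\Phi+\rho K\big(\rho\vf-\nabla p(\rho)\big)\cdot\nabla\Phi=-\int_D\theta\rho_0\Phi(0).
\end{equation}
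\end{theorem}

The data may contain vacuum and may oscillate, and the exceptional set of $\omega$ does not depend on the solutions. The next theorem verifies the assumptions in the model example. Let $p_c<1$ be the critical probability of site percolation on $\mathbb Z^2$.

\begin{theorem}\label{thm:poisson}
Let $\{(z_j,r_j)\}$ be a marked Poisson process of intensity $\lambda>0$ with i.i.d.\ radii $r_j\ge r_0>0$ and $\E r_j^3<\infty$. Suppose that $\R^3\setminus\bigcup_j\overline{B_{r_j}(z_j)}$ has an unbounded component $F$. Then {\rm(A1)--(A3)} hold, $\E|w_\xi|^2<\infty$, and $K$ is a multiple of the identity. Hence Theorem~\ref{thm:main}\,{\rm(i)} applies whenever $K\ne0$.

If $r_j\le R$ and $e^{-64\lambda R^3}>p_c$, then $F$ exists almost surely and $K\neq0$.
\end{theorem}

\begin{rem}
We do not treat degenerate $K$, nor $\gamma\le2$ for unbounded pores. We also do not claim that $K\neq0$ throughout the percolating regime of the Poisson model.
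\end{rem}

\subsection{Notation}
\begin{itemize}
\item For a stationary field $g$ we set $g^\e(x)=g(x/\e)$.
\item $\delta_\e(x)=\min\{\e^{-1}\dist(x,\R^3\setminus D_\e),1\}$. On compact subsets of $D$ we have $\delta_\e=\delta^\e$ for small $\e$. Quotients by $\delta$ or $\delta_\e$ are set to zero in the solid.
\item $\eta_\ell$ is a standard spatial mollifier supported in $B_\ell$, and $M$ is the Hardy--Littlewood maximal operator.
\item $L^sL^r$ stands for $L^s(0,T;L^r(D))$, and $\gamma'=\gamma/(\gamma-1)$.
\item $A\lesssim B$ means $A\le CB$ for all small $\e$, with $C$ independent of $\e$. Subscripts show further dependences where they matter.
\end{itemize}
We use the ergodic theorem in the following form \cite[Chapter 7]{JKO}: if $\E|g|<\infty$, then almost surely $g^\e\weak\E g$ in $L^1_{\rm loc}$; in particular, $g^\e$ is locally equi-integrable. It will be applied to countably many fields, all determined by the medium. We fix $\omega$ for which it holds for all of them.

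\medskip\noindent
{\bf Organization of the paper.} Section~\ref{sec:ingr} collects the ingredients. The probabilistic ones, and Theorem~\ref{thm:poisson}, are proved in Section~\ref{sec:prob}. The decomposition of the pressure is proved in Section~\ref{sec:dec}, and Theorem~\ref{thm:main} in Section~\ref{sec:hom}.

\section{Ingredients for the proof of Theorem~\ref{thm:main}}\label{sec:ingr}

Thickness enters only through a pointwise Hardy inequality of the kind found in \cite{Ha,KM}.

\begin{lemma}\label{lem:hardy}
Let $U$ be open with thick complement, $d_U=\dist(\cdot,\R^3\setminus U)$ and $\delta_U=\min\{d_U,1\}$. If $v\in H^1_{\rm loc}(\R^3)$ vanishes a.e.\ outside $U$, then $|v|\le C(c_0)\,\delta_U(1+d_U)^4M|\nabla v|$ a.e.\ in $U$.
\end{lemma}

\begin{proof}
In the ball $B=B_{2d_U(y)}(y)$, the function $v$ vanishes on a set of measure at least $c_0\delta_U(y)^3$. By \cite[Lemma 7.16]{GT} and a dyadic decomposition of $B$,
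\[
|v(y)|\lesssim\frac{d_U(y)^3}{\delta_U(y)^3}\int_B\frac{|\nabla v(z)|}{|y-z|^2}\,dz\lesssim\frac{d_U(y)^4}{\delta_U(y)^3}M|\nabla v|(y).\qedhere
\]
\end{proof}

In particular, if $U$ is bounded and $v\in H^1(\R^3)$ vanishes a.e.\ outside $U$, then $v/d_U\in L^2$, and hence $v\in H^1_0(U)$. For $U=F$, Wiener's maximal ergodic inequality \cite{Wi} gives
\begin{equation}\label{eq:hardyE}
\E\big[|w|^2\delta^{-2}(1+d)^{-8}\big]\lesssim\|w\|_\cH^2\qquad(w\in\cH).
\end{equation}
Thus $\E|w|\lesssim\|w\|_\cH$ by (A3), and (A4) implies $\E|w_\xi/\delta|^2<\infty$.

Since $D$ is Lipschitz, the complement of $U=\e^{-1}D_\e$ is thick uniformly in $\e$, and $d_U\le d$. H\"older's inequality, (A3) and the ergodic theorem yield
\begin{equation}\label{eq:hardyD}
\|v/\delta_\e\|_{L^s(D_\e)}\lesssim_s\e\|\nabla v\|_{L^2(D_\e)}\qquad(v\in H^1_0(D_\e))
\end{equation}
for all $1\le s<2$, and also for $s=2$ if $d$ is bounded.

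\begin{lemma}\label{lem:bounds}
Under the assumptions of Theorem~\ref{thm:main},
\begin{equation}\label{eq:bounds}
\e^4\|\rho_\e|\vu_\e|^2\|_{L^\infty L^1}+\|\rho_\e\|_{L^\infty L^\gamma}+\e\|\nabla\vu_\e\|_{L^2(Q)}+\|\vu_\e/\delta_\e\|_{L^2L^s}\lesssim1
\end{equation}
for $s$ as in \eqref{eq:hardyD}. Moreover,
\begin{equation}\label{eq:gain}
\|\vu_\e\|_{L^2L^6}\lesssim\e^{-1},\qquad\|\vu_\e\|_{L^2L^s}=o(\e^{-1})\quad\text{for }s<6 .
\end{equation}
\end{lemma}

\begin{proof}
The dissipation in \eqref{eq:energy} controls $\mu\e^2\|\nabla\vu_\e\|_{L^2}^2$. In case (i) we have $\gamma'<2$, so $\int\rho_\e|\vf||\vu_\e|\lesssim\|\rho_\e\|_{L^\gamma}\,\e\|\nabla\vu_\e\|_{L^2}$ by \eqref{eq:hardyD}. Young's and Gr\"onwall's inequalities then apply. In case (ii) the last term of \eqref{eq:energy} equals $\int(\rho_\e(t)-\rho_{0,\e})\Psi$, which is bounded by conservation of mass. Together with \eqref{eq:hardyD} this gives \eqref{eq:bounds}. Sobolev's inequality and interpolation between $L^1$ and $L^6$ give \eqref{eq:gain}.
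\end{proof}

We now describe the substitute for the Bogovski\u{\i} operator. The function $\e\delta_\e$ is $1$-Lipschitz. Hence there is a Whitney family of balls $B_j=B_{\ell_j}(x_j)$, $\ell_j=\e\delta_\e(x_j)/2$, with bounded overlap, such that the balls $B_{\ell_j/4}(x_j)$ cover $D_\e$. On $B_j$ we have $\ell_j\le\e\delta_\e\le3\ell_j$. Choose a partition of unity $\chi_j\in C_c^\infty(B_{\ell_j/2}(x_j))$, $\chi_j\geq0$, with $|\nabla\chi_j|\lesssim\ell_j^{-1}$. Let $\zeta\in C_c^\infty(B_1)$ be radially nonincreasing with $\zeta=1$ on $B_{1/2}$, and put $\zeta_j(x)=\zeta((x-x_j)/\ell_j)$.

For $k\ge1$ and $L>0$, the admissible truncations are
\[
\cT(k,L)=\big\{b\in C^1([0,\infty)):\ b(0)=0,\ \ 0\le b'\le Lp',\ \ b'=0\text{ on }[k,\infty)\big\}.
\]
For $b\in\cT(k,L)$ define
\[
\beta_j(t)=\frac{\int\zeta_j\,b(\rho_\e(t))}{\int\zeta_j},\qquad q_\e=q_\e[b]=\sum_j\chi_j\beta_j .
\]
Then $0\le q_\e\le b(k)$ and $|\nabla q_\e|\lesssim b(k)/(\e\delta_\e)$. Set
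\[
A=L\quad\text{if }\gamma\ge2,\qquad A=Lk^{2-\gamma}+b(k)\,k^{2-5\gamma/3}\quad\text{if }\gamma<2 .
\]

\begin{prop}\label{prop:dec}
Under the assumptions of Theorem~\ref{thm:main}, for every $b\in\cT(k,L)$,
\begin{equation}\label{eq:dec}
\limsup_{\e\to0}\Big(\e^{-2}\|b(\rho_\e)-q_\e\|_{L^2(Q_\e)}^2+\|\delta_\e\nabla q_\e\|_{L^2(Q_\e)}^2\Big)\le CLA,
\end{equation}
with $C$ independent of $b$, $k$ and $L$. For every $\delta_0>0$,
\begin{equation}\label{eq:dt}
\|\one_{\{\delta_\e\ge\delta_0\}}\partial_tq_\e\|_{L^2L^6}\lesssim_{b,\delta_0}\e^{-2}.
\end{equation}
If $b=p$ on $[0,k_0]$ for some $k_0>0$, then
\begin{equation}\label{eq:conc}
\int_{Q_\e}\one_{\{q_\e\le p(k_0)/2\}}\,|p(\rho_\e)-b(\rho_\e)|\lesssim_b\e^2 .
\end{equation}
\end{prop}

The weight in \eqref{eq:dec} degenerates in every narrow throat, and no uniform Poincar\'e inequality is available. Nevertheless, the bound yields compactness.

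\begin{prop}\label{prop:comp}
Assume {\rm(A1)--(A4)}. Almost surely the following holds. Let $q_\e:Q_\e\to\R$ be uniformly bounded and locally Lipschitz in $x$, with $\|\delta_\e\nabla q_\e\|_{L^2(Q_\e)}\lesssim1$. Then, for small $\e$, on any given open set $D'\Subset D$ we have
\begin{equation}\label{eq:prod}
\dv(q_\e w_\xi^\e)=\nabla q_\e\cdot w_\xi^\e
\end{equation}
in the sense of distributions, and
\begin{equation}\label{eq:comp}
\lim_{\ell\to0}\limsup_{\e\to0}\int_0^T\!\!\int_{D'\cap\e F}\big|q_\e-\theta^{-1}\eta_\ell*q_\e\big|=0 .
\end{equation}
\end{prop}

Finally, we need two approximations of the corrector. The first is an admissible test function. The second avoids the pressure of the cell problem, which need not be integrable.

\begin{lemma}\label{lem:approx}
Assume {\rm(A1)--(A3)} and fix $\xi\in\R^3$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Suppose $\E|w_\xi|^2<\infty$. For each $\sigma>0$ there are $\delta_0>0$ and a smooth stationary field $W$, bounded together with $\nabla W$ and vanishing on $\{\delta<\delta_0\}$, such that
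\[
\E|\nabla(w_\xi-W)|^2+\E|(w_\xi-W)/\delta|^2\le\sigma^2 .
\]
\item For $n\in\N$ put $e_n(w)=\mu|\nabla w|^2+n|\dv w|^2$. Let $Z_n$ minimize $\mathcal J_n(w)=\E[\frac12e_n(w)-\xi\cdot w]$ over $\cH$, and let $\pi_n=-n\dv Z_n$. Then $Z_n\to w_\xi$ in $\cH$, and almost surely $-\mu\Delta Z_n+\nabla\pi_n=\xi$ in $F$.
\end{enumerate}
\end{lemma}

\section{The probabilistic results}\label{sec:prob}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
(a) Multiply $w_\xi$ by a Lipschitz function of $\delta/\delta_0$ that vanishes for $\delta\le2\delta_0$ and equals one for $\delta\ge3\delta_0$. The gradient of this factor is $O(1/\delta)$ and is supported in $\{\delta\le3\delta_0\}$. As $\E|w_\xi/\delta|^2<\infty$, the error tends to zero with $\delta_0$. Then truncate the components at a large height and mollify on a scale much smaller than $\delta_0$.

(b) The Euler--Lagrange equation is
\begin{equation}\label{eq:pen}
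\E[\mu\nabla Z_n:\nabla w-\pi_n\dv w]=\xi\cdot\E w\qquad(w\in\cH).
\end{equation}
Taking $w=Z_n$ shows that $\E e_n(Z_n)$ is bounded. So every weak limit point of $Z_n$ lies in $\cV$ and solves \eqref{eq:cell}. The convergence is strong because $\mu\|Z_n\|_\cH^2\le\xi\cdot\E Z_n\to\mu\|w_\xi\|_\cH^2$.

Let $\psi\in C_c^\infty(\R^3;\R^3)$, and let $X$ be a bounded random variable that vanishes unless $\supp\psi\subset F$. Then $w(y,\omega)=\int X(\tau_x\omega)\psi(y-x)\,dx$ belongs to $\cH$. By stationarity, \eqref{eq:pen} becomes
\[
\E\Big[X\int\mu\nabla Z_n:\nabla\psi-\pi_n\dv\psi-\xi\cdot\psi\Big]=0 .
\]
Letting $\psi$ run through a suitable countable dense family gives the equation in $F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Fix $D'\Subset D''\Subset D$, write $Q''=(0,T)\times D''$ and $q=q_\e$, and assume $|q|\le1$.

Formula \eqref{eq:prod} follows from the product rule after multiplication by a cut-off function of $\delta^\e$ which vanishes for $\delta^\e\le1/(2n)$ and equals one for $\delta^\e\ge1/n$. The error is bounded by $C\e^{-1}\int_{D'\cap\{\delta^\e\le1/n\}}|w_\xi/\delta|^\e$, which tends to zero as $n\to\infty$.

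\medskip\noindent
{\bf Step 1: the pore scale.} We claim that for each $R\in\N$,
\begin{equation}\label{eq:micro}
\int_{Q''}\int_{B_R}|q(t,x+\e z)-q(t,x)|\,\one_F(\tfrac x\e)\one_F(\tfrac x\e+z)\,dz\,dx\,dt\to0 .
\end{equation}
Enumerate the finite lists of points of $\mathbb Q^3$. Let $\Gamma_i(z)$ be the polygon that runs from $0$ through the $i$-th list to $z$. Call a pair $(y,z)\in F\times B_R$ with $y+z\in F$ \emph{$N$-good} if $\delta\geq1/N$ on $y+\Gamma_i(z)$ for some $i\le N$, and \emph{$N$-bad} otherwise. Let $g_N(y)$ be the measure of the set of $z$ for which $(y,z)$ is $N$-bad. This is a bounded stationary field, and $g_N\downarrow0$ because $F$ is open and connected.

If $(x/\e,z)$ is $N$-good, then
\[
|q(t,x+\e z)-q(t,x)|\le N\e\sum_{i\le N}\int_{\Gamma_i(z)}|\delta_\e\nabla q|(t,x+\e y)\,ds(y).
\]
Hence the integral in \eqref{eq:micro} is at most $C_{N,R}\,\e\|\delta_\e\nabla q\|_{L^1(Q_\e)}+2T\int_{D''}g_N^\e$. Let $\e\to0$ and then $N\to\infty$.

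\medskip\noindent
{\bf Step 2: local averages.} Write $\langle\cdot\rangle$ for convolution with $\eta_{R\e}$, and put $m=\theta^{-1}\langle q\rangle$. We call a quantity \emph{negligible} if its norm in $L^1(Q'')$ vanishes as first $\e\to0$ and then $R\to\infty$.

Let $g$ be stationary with $\E|g|^2<\infty$ and $g=0$ on $S$. Then
\[
\int_{D''}|\langle g^\e\rangle-\E g|^2\to|D''|\,\E|\eta_R*g-\E g|^2\qquad(\e\to0),
\]
and the right-hand side tends to zero as $R\to\infty$ by the mean ergodic theorem. This applies in particular to $g=\one_F$. Next,
\[
\langle qg^\e\rangle\langle\one_F^\e\rangle-\langle q\rangle\langle g^\e\rangle
=\iint\eta_R(z)\eta_R(z')\,g^\e(x-\e z)\one_F^\e(x-\e z')\big(q(x-\e z)-q(x-\e z')\big)\,dz\,dz' .
\]
This tends to zero in $L^1(Q'')$ by the Cauchy--Schwarz inequality and \eqref{eq:micro}, used with $2R$ and a slightly larger set. Likewise, $\one_F^\e(q\langle\one_F^\e\rangle-\langle q\rangle)\to0$ in $L^1(Q'')$. Replacing $\langle\one_F^\e\rangle$ by $\theta$ and $\langle g^\e\rangle$ by $\E g$, we find that
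\begin{equation}\label{eq:negl}
\langle qg^\e\rangle-m\,\E g\quad\text{and}\quad\one_F^\e(q-m)\quad\text{are negligible.}
\end{equation}

\medskip\noindent
{\bf Step 3: all larger scales.} Since $K$ is invertible, there are correctors $w_1,w_2,w_3$ whose expectations are the unit vectors $\mathbf e_i$. Put $E_i=m\mathbf e_i-\langle qw_i^\e\rangle$. These fields are negligible by \eqref{eq:negl} and bounded in $L^2(Q'')$. Hence they are also negligible in the norm of $L^{4/3}(Q'')$. By \eqref{eq:prod},
\[
\partial_im=\dv E_i+\langle\nabla q\cdot w_i^\e\rangle\quad\text{in }Q''.
\]
The last term is bounded in $L^1(Q'')$, uniformly in $R$, because $\delta_\e\nabla q$ and $(w_i/\delta)^\e$ are locally bounded in $L^2$.

Take $\phi\in C_c^\infty(D'')$ equal to one near $\overline{D'}$. Then $\partial_i(\phi m)=\dv(\phi E_i)+G_i$, with $G_i$ bounded in $L^1$ uniformly in $R$. If $\mathcal N$ is the fundamental solution of the Laplacian, then
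\[
\phi m=\sum_i\partial_i\mathcal N*G_i+\sum_i\partial_i\Delta^{-1}\dv(\phi E_i).
\]
We have $\nabla\mathcal N\in L^1_{\rm loc}$, and the operator in the second sum is bounded on $L^{4/3}$. Therefore, for small $\ell$,
\[
\|m-\eta_\ell*m\|_{L^1((0,T)\times D')}\le\varpi(\ell)+C\sum_i\|E_i\|_{L^{4/3}(Q'')},
\]
where $\varpi(\ell)\to0$ as $\ell\to0$, independently of $\e$ and $R$. Finally, $|\eta_\ell*m-\theta^{-1}\eta_\ell*q|\lesssim R\e/\ell$. Combining these bounds with \eqref{eq:negl}, and letting $\e\to0$, $R\to\infty$ and $\ell\to0$ in this order, we obtain \eqref{eq:comp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
The Poisson process is ergodic, and the vacant set has at most one unbounded component \cite{MR}. This gives (A1). The family of balls is locally finite, so every point of $\partial F$ lies on a ball of radius at least $r_0$. This gives (A2). Condition (A3) follows from $\mathbb P(d(0)>t)\le e^{-\lambda|B_t|}$. The law of $F$ is rotation invariant, so $K$ is a multiple of the identity.

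\medskip\noindent
{\bf Step 1: inserting a ball.} Choose $R$ with $\mathbb P(r_j\le R)>0$. Fix $\xi$ and $n$; the constants in Steps 1--3 do not depend on $n$ or $N$. Let $U=F\cap B_N$, and let $v_N$ minimize $J(v)=\int\frac12e_n(v)-\xi\cdot v$ over $H^1_0(U)$. Denote the bilinear form of $\int e_n$ by $\mathfrak a$.

Suppose $B:=B_{R+2}(x)\subset U$, and add a ball with centre $x$ and radius $r\in[r_0,R]$. The pore space becomes $F\setminus\overline{B_r(x)}$. Let $v_N'$ be the new minimizer. We claim that
\begin{equation}\label{eq:insert}
\int_{B_{r_0}(x)}|v_N|^2\lesssim|\xi|^2+\int_Be_n(v_N').
\end{equation}
Let $\mathcal A=B\setminus\overline{B_R(x)}$, let $\B_{\mathcal A}$ be a Bogovski\u{\i} operator of this annulus, and let $\phi\in C_c^\infty(B)$ equal one on $B_{R+1}(x)$. For $\psi\in H^1_0(U)$ put
\[
\tilde\psi=\phi\psi-\B_{\mathcal A}[\nabla\phi\cdot\psi-c],\qquad c=\frac1{|\mathcal A|}\int_{\mathcal A}\nabla\phi\cdot\psi=-\frac1{|\mathcal A|}\int\phi\dv\psi .
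\]
Then $\tilde\psi$ is supported in $\overline B$, and $\dv\tilde\psi=\phi\dv\psi+c\one_{\mathcal A}$. Thus $\|\dv\tilde\psi\|_{L^2}\lesssim\|\dv\psi\|_{L^2}$. By Sobolev's inequality in $\R^3$, also $\|\tilde\psi\|_{H^1}\lesssim\|\nabla\psi\|_{L^2(\R^3)}$.

The field $\psi-\tilde\psi$ is an admissible test function for $v_N'$. Consequently,
\[
\mathfrak a(v_N-v_N',\psi)=\int\xi\cdot\tilde\psi-\mathfrak a(v_N',\tilde\psi)\lesssim\Big(|\xi|^2+\int_Be_n(v_N')\Big)^{1/2}\mathfrak a(\psi,\psi)^{1/2}.
\]
Take $\psi=v_N-v_N'$ and use Sobolev's inequality again. As $v_N'=0$ on $B_{r_0}(x)$, we get \eqref{eq:insert}.

\medskip\noindent
{\bf Step 2: Mecke's formula.} Call a centre $z_j$ \emph{isolated} if $B_{R+2}(z_j)$ meets no other ball. The inserted centre is isolated. The sets $B_{R+2}(z_j)$ around isolated centres have bounded overlap. Integrate \eqref{eq:insert} in $x$, $r$ and $\omega$, and apply Mecke's formula \cite[Theorem 4.1]{LP}:
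\[
\E\int\one_{\{B_{R+2}(x)\subset U\}}\int_{B_{r_0}(x)}|v_N|^2\,dx\lesssim N^3+\E\sum_{z_j\text{ isolated}}\int_{B_{R+2}(z_j)}e_n(v_N)\lesssim N^3+\E\,\mathfrak a(v_N,v_N).
\]
The left-hand side controls the integral of $|v_N|^2$ over $\{d_U>R+2+r_0\}$. On the rest of $U$, Lemma~\ref{lem:hardy} bounds this integral by $C\int|\nabla v_N|^2$. Since $\mathfrak a(v_N,v_N)=\int\xi\cdot v_N\lesssim N^{3/2}\|v_N\|_{L^2}$, Young's inequality gives
\[
\E\int|v_N|^2\lesssim N^3 .
\]

\medskip\noindent
{\bf Step 3: infinite volume.} The field $\bar v_N(y,\omega)=|B_N|^{-1}\int v_N(y-x,\tau_x\omega)\,dx$ belongs to $\cH$. By Jensen's inequality,
\[
\E|\bar v_N|^2\lesssim1,\qquad\mathcal J_n(\bar v_N)\le|B_N|^{-1}\E J(v_N).
\]
Let $w\in\cH$ be bounded. Compare $v_N$ with the product of $w$ and a cut-off function between $B_{N-1}$ and $B_N$. This gives $\limsup_N\mathcal J_n(\bar v_N)\le\mathcal J_n(w)$. Bounded fields are dense in $\cH$ by truncation. Hence $(\bar v_N)$ is a minimizing sequence for $\mathcal J_n$ and converges to $Z_n$ in $\cH$. By \eqref{eq:hardyE} and Fatou's lemma, $\E|Z_n|^2\lesssim1$. Letting $n\to\infty$ with Lemma~\ref{lem:approx}(b), we obtain $\E|w_\xi|^2<\infty$.

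\medskip\noindent
{\bf Step 4: positivity.} Let now $r_j\le R$. Tile space by cubes of side $4R$, and call a cube open if it contains no centre. The cubes are independently open with probability $e^{-64\lambda R^3}>p_c$. The segment between the midpoints of two adjacent open cubes has distance at least $R$ from every ball.

With probability tending to one, a planar square of $N\times N$ cubes has at least $cN$ disjoint open crossings in direction $\mathbf e_1$, where $c>0$ is independent of $N$ \cite[Theorem 11.1]{Ke}. In each of the $N$ layers of a box of $N^3$ cubes, choose a maximal family of disjoint crossings. Send a unit current along each of them, and mollify on the scale $R/2$.

The resulting field $Y_N$ is bounded in $W^{1,\infty}$ uniformly in $N$. It is supported in vacant components of diameter at least $(N-1)R$. Its divergence is supported near two faces of the box, and $\E\int Y_N\cdot\mathbf e_1\gtrsim N^3$. The stationary fields $\bar Y_N(y,\omega)=N^{-3}\int Y_N(y-x,\tau_x\omega)\,dx$ are therefore bounded together with their gradients, and
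\[
|\dv\bar Y_N|\lesssim1/N,\qquad\E\bar Y_N\cdot\mathbf e_1\gtrsim1 .
\]
A weak limit $Y$ is solenoidal, vanishes outside the unbounded vacant components, and satisfies $\E Y\cdot\mathbf e_1>0$. Thus $F$ exists with positive probability, hence almost surely, and $Y\in\cV$. By \eqref{eq:cell}, $w_{\mathbf e_1}\ne0$, so $K\neq0$.
\end{proof}

\section{Proof of Proposition~\ref{prop:dec}}\label{sec:dec}

We drop the index $\e$ from $\rho_\e$, $\vu_\e$ and $q_\e$, and write $p=p(\rho)$ and $\beta=b(\rho)$. The central quantities are
\[
I_j(t)=\int\zeta_j\,p\,(\beta-\beta_j),\qquad V_j(t)=\int\zeta_j|\beta-\beta_j|^2,\qquad m_j(t)=b(k)-\beta_j .
\]
Choose $s_j(t)\in[0,k]$ with $b(s_j)=\beta_j$. Since $\int\zeta_j(\beta-\beta_j)=0$,
\begin{equation}\label{eq:Ij}
I_j=\int\zeta_j\big(p(\rho)-p(s_j)\big)\big(b(\rho)-b(s_j)\big),
\end{equation}
and the integrand is nonnegative. We record three consequences of the monotonicity of $b$:
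\begin{equation}\label{eq:three}
V_j\le LI_j,\qquad m_j\int_{\{\rho\ge2k\}}\zeta_j\,p\le2I_j,\qquad V_j\le\int\zeta_j(b(k)-\beta)^2\lesssim b(k)\,m_j\ell_j^3 .
\end{equation}
The first uses $b'\le Lp'$. The second uses $p(\rho)-p(s_j)\ge p(\rho)/2$ for $\rho\ge2k$. We shall prove
\begin{equation}\label{eq:key}
\limsup_{\e\to0}\e^{-2}\sum_j\int_0^TI_j\,dt\le CA .
\end{equation}

\medskip\noindent
{\bf Step 1: the test function.} Let $\varpi_j$ be a rescaled smooth probability density supported in $B_{\ell_j/2}(x_j)$. The Bogovski\u{\i} operator of the ball $B_j$ is
\[
\B_jg(x)=\int g(y)\frac{x-y}{|x-y|^3}\int_{|x-y|}^\infty\varpi_j\Big(y+t\frac{x-y}{|x-y|}\Big)t^2\,dt\,dy .
\]
For $1<r<\infty$ it maps functions $g\in L^r(B_j)$ of mean zero to $W_0^{1,r}(B_j)$, with $\dv\B_jg=g$ and $\|\nabla\B_jg\|_{L^r}\lesssim\|g\|_{L^r}$. It extends to divergences of fields $G\in L^r$ compactly supported in $B_j$, with $\|\B_j\dv G\|_{L^r}\lesssim\|G\|_{L^r}$. See \cite[Section III.3]{Ga} and \cite{GHH}. By scaling, the constants are independent of $j$ and $\e$. Put
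\[
\psi_j=\B_j[\zeta_j(\beta-\beta_j)].
\]

By \eqref{eq:ren}, with $g_j=\beta\vu\cdot\nabla\zeta_j-\zeta_j\hat b(\rho)\dv\vu$,
\begin{equation}\label{eq:dtbeta}
\beta_j'=\frac{\int g_j}{\int\zeta_j},\qquad\partial_t[\zeta_j(\beta-\beta_j)]=-\dv(\zeta_j\beta\vu)+g_j-\zeta_j\beta_j' .
\end{equation}
Since $\gamma>3/2$, we can fix $s\in(2\gamma',6)$ and define $r\in(1,\infty)$ by $\frac1\gamma+\frac2s+\frac1r=1$. We have $\|g_j\|_{L^2}\lesssim_b\ell_j^{-1}\|\vu\|_{L^2(B_j)}+\|\nabla\vu\|_{L^2(B_j)}$. Sobolev's inequality on $B_j$ thus gives
\begin{equation}\label{eq:psi}
\begin{gathered}
\|\psi_j\|_{L^\infty}\lesssim_b\ell_j,\qquad\|\nabla\psi_j\|_{L^r}\lesssim_b\ell_j^{3/r},\\
\|\partial_t\psi_j\|_{L^s}\lesssim_b\|\vu\|_{L^s(B_j)}+\ell_j^{3/s-1/2}\|\nabla\vu\|_{L^2(B_j)} .
\end{gathered}
\end{equation}

Let $\vartheta\in C_c^\infty(0,T)$ satisfy $0\le\vartheta\le1$ and $\int|\vartheta'|\le2$. We have $B_j\Subset D_\e$, and $\dv\psi_j$ is bounded. So \eqref{eq:psi} and mollification show that $\vartheta\psi_j$ is admissible in the momentum equation. We obtain
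\begin{equation}\label{eq:test}
\int_0^T\vartheta I_j=\int_0^T\vartheta\int\big(\e^2\mathbb S(\nabla\vu):\nabla\psi_j-\rho\vf\cdot\psi_j\big)-\e^4\int_0^T\!\!\int\rho\vu\cdot(\partial_t+\vu\cdot\nabla)(\vartheta\psi_j).
\end{equation}

\medskip\noindent
{\bf Step 2: inertia.} Use \eqref{eq:psi}, H\"older's inequality for integrals and for sums, and the bounded overlap, which also gives $\sum_j\ell_j^3\lesssim1$. The absolute values of the last terms in \eqref{eq:test} then add up to at most
\[
C_b\,\e^4\|\rho\|_{L^\infty L^\gamma}\|\vu\|_{L^2L^s}\big(\|\vu\|_{L^2L^s}+\|\nabla\vu\|_{L^2(Q)}\big)+C_b\,\e^5\|\rho\vu\|_{L^\infty L^1}.
\]
By Lemma~\ref{lem:bounds}, $\|\rho\vu\|_{L^\infty L^1}\lesssim\e^{-2}$, and the whole expression is $o(\e^2)$, uniformly in $\vartheta$.

\medskip\noindent
{\bf Step 3: viscosity.} Since $\|\nabla\psi_j\|_{L^2}^2\lesssim V_j\le LI_j$,
\[
\e^2\Big|\int\mathbb S(\nabla\vu):\nabla\psi_j\Big|\le\tfrac14I_j+CL\e^4\|\nabla\vu\|_{L^2(B_j)}^2 .
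\]
After summation and integration in time, the last term is at most $CL\e^2$.

\medskip\noindent
{\bf Step 4: the force.} The kernel of $\B_j$ is $O(|x-y|^{-2})$. It vanishes unless $x$ lies on a segment from $y$ to a point of $B_{\ell_j/2}(x_j)$, and in that case $\zeta_j(y)\le\zeta_j(x)$. Hence
\[
|\psi_j|\lesssim\zeta_j^{1/2}P_j,\qquad P_j=|\cdot|^{-2}*\big(\zeta_j^{1/2}|\beta-\beta_j|\big).
\]
The Hardy--Littlewood--Sobolev inequality gives $\|P_j\|_{L^6}^2\lesssim V_j$, and so $\|P_j\|_{L^2(B_j)}^2\lesssim\e^2V_j$.

Put $\rho^-=\rho$ if $\gamma\ge2$, and $\rho^-=\rho\one_{\{\rho<2k\}}$ if $\gamma<2$. Then
\[
\int\rho^-|\vf||\psi_j|\le\tfrac14I_j+CL\e^2\|\rho^-\|_{L^2(B_j)}^2 .
\]
The sum of $\|\rho^-\|_{L^2(B_j)}^2$ over $j$ is bounded by $C$ if $\gamma\geq2$, and by $Ck^{2-\gamma}$ if $\gamma<2$.

For $\gamma<2$ it remains to treat the set $\{\rho\ge2k\}$. Write $\rho=\rho^{\gamma/2}\rho^{1-\gamma/2}$ and use H\"older's inequality with exponents $2,3,6$. The last two bounds in \eqref{eq:three} yield
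\begin{align*}
\int_{\{\rho\ge2k\}}\rho|\vf||\psi_j|&\lesssim\Big(\int_{\{\rho\ge2k\}}\zeta_jp\Big)^{1/2}\Big(k^{3-5\gamma/2}\int_{B_j}\rho^\gamma\Big)^{1/3}V_j^{1/2}\\
&\lesssim I_j^{1/2}\big(b(k)\ell_j^3\big)^{1/2}\Big(k^{3-5\gamma/2}\int_{B_j}\rho^\gamma\Big)^{1/3}.
\end{align*}
By Young's inequality and $\ell_j\le\e$, this term is at most
\[
\tfrac14I_j+C\e^2b(k)\,k^{2-5\gamma/3}\int_{B_j}(1+\rho^\gamma).
\]
We absorb the multiples of $I_j$ in \eqref{eq:test}, sum over $j$, and let $\vartheta\uparrow1$. This proves \eqref{eq:key}.

\medskip\noindent
{\bf Step 5: conclusion.} Because $\sum_j\chi_j=1$ on $D_\e$,
\[
\beta-q=\sum_j\chi_j(\beta-\beta_j),\qquad\nabla q=\sum_j\nabla\chi_j\,(\beta_j-\beta).
\]
As $\zeta_j=1$ on $\supp\chi_j$, it follows that $\|\beta-q\|_{L^2}^2+\|\e\delta_\e\nabla q\|_{L^2}^2\lesssim\sum_jV_j\le L\sum_jI_j$. Together with \eqref{eq:key} this gives \eqref{eq:dec}.

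By \eqref{eq:dtbeta}, $|\beta_j'|\lesssim_b\ell_j^{-3/2}\big(\|\vu\|_{L^6(B_j)}+\|\nabla\vu\|_{L^2(B_j)}\big)$. The balls meeting $\{\delta_\e\ge\delta_0\}$ have $\ell_j\ge\delta_0\e/3$. Hence $\|\one_{\{\delta_\e\ge\delta_0\}}\partial_tq\|_{L^6}\lesssim_{b,\delta_0}\e^{-1}\|\nabla\vu\|_{L^2}$, which gives \eqref{eq:dt}.

Finally, let $b=p$ on $[0,k_0]$. At a point where $q\le p(k_0)/2$ and $p\ne\beta$, we have $\rho>k_0$. Moreover, some $j$ with $\chi_j>0$ at this point has $\beta_j\le p(k_0)/2$. For this $j$ we have $p(s_j)=\beta_j$, so the integrand in \eqref{eq:Ij} is at least $p\cdot p(k_0)/4$ there. Since $|p-\beta|\le(1+L)p$, estimate \eqref{eq:conc} follows from \eqref{eq:key}. \qed

\section{Application to the Navier--Stokes equations}\label{sec:hom}

We now prove Theorem~\ref{thm:main}. By Lemma~\ref{lem:bounds}, along a subsequence $\rho_{0,\e}\weak\theta\rho_0$ in $L^\gamma(D)$, $\rho_\e\weak\theta\rho$ weakly-$*$ in $L^\infty L^\gamma$, and $\vu_\e\weak\vu$ in $L^2L^s$ for $1<s<2$. These relations define $\rho_0$, $\rho$ and $\vu$. We pass to further subsequences without comment.

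\subsection{Strong convergence of the density}
In case (ii) we do not know that $\rho_\e\vu_\e$ is bounded in $L^1$, so we first truncate the continuity equation. Let $c$ be smooth and concave, with $c(s)=s$ on $[0,1]$ and $c$ constant on $[2,\infty)$. Put $c_k(s)=kc(s/k)$. The function $b_k=-\hat c_k$ has derivative $-sc_k''(s)\ge0$, supported in $[k,2k]$. Hence $b_k\in\cT(2k,Ck^{1-\gamma})$ and $b_k\lesssim k$.

Use \eqref{eq:ren} for $c_k$, and write $q_\e=q_\e[b_k]$. We get
\begin{multline}\label{eq:trunc}
\int_Qc_k(\rho_\e)\partial_t\Phi+\rho_\e c_k'(\rho_\e)\vu_\e\cdot\nabla\Phi+\int_Dc_k(\rho_{0,\e})\Phi(0)=-\int_Qb_k(\rho_\e)\dv(\Phi\vu_\e)\\
=-\int_{Q_\e}(b_k(\rho_\e)-q_\e)\dv(\Phi\vu_\e)+\int_{Q_\e}\Phi\,\vu_\e\cdot\nabla q_\e .
\end{multline}
The integration by parts is justified by density, using \eqref{eq:hardyD} with $s=2$. By \eqref{eq:bounds} and \eqref{eq:dec}, the right-hand side is bounded in modulus by $\int_0^Ta_{\e,k}(t)\|\Phi(t)\|_{C^1}\,dt$, where
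\begin{equation}\label{eq:defect}
\limsup_{\e\to0}\|a_{\e,k}\|_{L^1(0,T)}^2\lesssim LA\lesssim
\begin{cases}k^{2-2\gamma}&\text{if }\gamma\ge2,\\ k^{4-3\gamma}+k^{4-8\gamma/3}&\text{if }\gamma<2.\end{cases}
\end{equation}
Since $\gamma>3/2$, this bound tends to zero as $k\to\infty$.

We claim that for fixed $\ell$, in both cases,
\begin{equation}\label{eq:time}
\eta_\ell*\rho_\e\to\theta\,\eta_\ell*\rho\quad\text{in }L^1(Q).
\end{equation}
In case (i), $\rho_\e\vu_\e$ is bounded in $L^2L^1$. Hence $\eta_\ell*\rho_\e$ is bounded in $W^{1,1}(Q)$. In case (ii), \eqref{eq:trunc} shows that $\eta_\ell*c_k(\rho_\e)$ is bounded in $BV(Q)$ for every $k$, while $\|\rho_\e-c_k(\rho_\e)\|_{L^\infty L^1}\lesssim k^{1-\gamma}$. In both cases $\eta_\ell*\rho_\e$ is precompact in $L^1(Q)$, and \eqref{eq:time} follows.

By Propositions~\ref{prop:dec} and~\ref{prop:comp}, relation \eqref{eq:comp} holds with $b(\rho_\e)$ in place of $q_\e$, for every admissible truncation $b$. For each $n$ there is such a $b$, vanishing near zero, with $|b(s)-s|\le\frac1n+s\one_{\{s>n\}}$. Since $\rho_\e$ is bounded in $L^\infty L^\gamma$, \eqref{eq:comp} therefore holds for $\rho_\e$ itself. Together with \eqref{eq:time} and the $L^\gamma$ bound, this gives
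\begin{equation}\label{eq:strong}
\|\rho_\e-\rho\|_{L^s(Q_\e)}\to0\qquad(1\le s<\gamma).
\end{equation}
In particular, bounded continuous functions of $\rho_\e$ converge in measure on $Q_\e$. We may thus pass to the limit in their products with sequences that are supported in $Q_\e$ and converge weakly in $L^1$.

\subsection{The viscous drag}
Fix $\xi\in\{\mathbf e_1,\mathbf e_2,\mathbf e_3\}$ and write $w=w_\xi$. Let $g$ be stationary with $\E|g|^2<\infty$. The products of $g^\e$ with the components of $\e\nabla\vu_\e$ are equi-integrable. By the Cauchy--Schwarz inequality and the ergodic theorem, their weak $L^1$ limits have norm at most $C(\E|g|^2)^{1/2}$ in $L^2(Q)$. Let $\mathfrak d\in L^2(Q)$ be the weak limit of $\mu\e\nabla\vu_\e:(\nabla w)^\e$. We show that
\begin{equation}\label{eq:drag}
\mathfrak d=\xi\cdot\vu\quad\text{a.e.\ in }\{\rho>0\}.
\end{equation}

First let $\pi$ be a smooth stationary scalar field, bounded together with its gradient. Let $X$ and $Y$ be the weak limits of $\vu_\e\cdot(\nabla\pi)^\e$ and $\e\pi^\e\dv\vu_\e$. For $\Phi\in C_c^\infty(Q)$ we have $\int\dv(\e\pi^\e\Phi\vu_\e)=0$, which gives $X+Y=0$. Testing \eqref{eq:ren} with $\e\pi^\e\Phi$ and using \eqref{eq:strong} gives $b(\rho)X=\hat b(\rho)Y$. Hence $\rho b'(\rho)Y=0$ for all bounded $b$ admitted in \eqref{eq:ren}, and so $Y=0$ on $\{\rho>0\}$. By truncation, mollification and the $L^2$ bound above, the same holds for $\pi=\pi_n$ from Lemma~\ref{lem:approx}(b).

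Now rescale the equation for $Z_n$ and test it with $\Phi\vu_\e\in H^1_0(D_\e)$:
\[
\int_Q\mu\e(\nabla Z_n)^\e:\nabla(\Phi\vu_\e)-\e\pi_n^\e\dv(\Phi\vu_\e)=\int_Q\Phi\,\xi\cdot\vu_\e .
\]
The terms containing $\nabla\Phi$ vanish in the limit, because $\e\|\vu_\e\|_{L^2(Q)}\to0$ by \eqref{eq:gain}. So the weak limit of $\mu\e\nabla\vu_\e:(\nabla Z_n)^\e$ equals $\xi\cdot\vu$ on $\{\rho>0\}$. It differs from $\mathfrak d$ by at most $C\|Z_n-w\|_\cH$ in $L^2(Q)$. Letting $n\to\infty$ proves \eqref{eq:drag}. In particular, $\one_{\{\rho>0\}}\vu\in L^2(Q)$.

\subsection{Darcy's law}
Let $h\in C_c^\infty(0,\infty)$, $H(s)=\int_0^sh$, and $\Phi\in C_c^\infty(Q)$. Choose $k_0\ge1$ with $\supp h\subset(0,p(k_0)/2)$, and $b\in\cT(2k_0,1)$ with $b=p$ on $[0,k_0]$. Put $q_\e=q_\e[b]$. We have $h\circ b=h\circ p$ and $H\circ b=H\circ p$. So, by \eqref{eq:dec} and \eqref{eq:strong}, $h(q_\e)$ and $H(q_\e)$ converge boundedly and in measure on $Q_\e$ to $h(p(\rho))$ and $H(p(\rho))$.

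Let $W$ be given by Lemma~\ref{lem:approx}(a), with $1/\sigma\in\N$. We test the momentum equation with
\[
\psi_\e=h(q_\e)\,\Phi\,W^\e .
\]
This field has compact support in $Q_\e\cap\{\delta_\e\ge\delta_0\}$, and is admissible by \eqref{eq:dt}. For fixed $\sigma$,
\[
|\nabla\psi_\e|\lesssim\e^{-1},\qquad\|\partial_t\psi_\e\|_{L^2L^6}\lesssim\e^{-2},\qquad\|\e\nabla\psi_\e-h(q_\e)\Phi(\nabla W)^\e\|_{L^2(Q)}\lesssim\e,
\]
where the last bound uses \eqref{eq:dec}. Since $\dv w=0$, it follows that $\limsup_\e\|\e\dv\psi_\e\|_{L^2(Q)}\le C\sigma$. Below, the constants in $O(\sigma)$ are independent of $\sigma$, and $o(1)$ refers to $\e\to0$ with $\sigma$ fixed.

\emph{Inertia.} These terms are bounded by
\[
C\e^4\|\rho_\e\|_{L^\infty L^{3/2}}\|\vu_\e\|_{L^2L^6}\big(\|\partial_t\psi_\e\|_{L^2L^6}+\e^{-1}\|\vu_\e\|_{L^2L^6}\big)\lesssim\e .
\]

\emph{Viscosity and force.} By \eqref{eq:drag}, and since $h(p(\rho))=0$ on $\{\rho=0\}$,
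\begin{align*}
\int_Q\mu\e^2\nabla\vu_\e:\nabla\psi_\e+\big(\tfrac\mu3+\nu\big)\e^2\dv\vu_\e\dv\psi_\e&=\int_Qh(p(\rho))\,\Phi\,\xi\cdot\vu+O(\sigma)+o(1),\\
\int_Q\rho_\e\vf\cdot\psi_\e&=\int_Qh(p(\rho))\,\Phi\,\rho\vf\cdot K\xi+O(\sigma)+o(1).
\end{align*}
In the second line we used $W^\e\weak\E W=K\xi+O(\sigma)$.

\emph{Pressure.} Split
\[
p(\rho_\e)=\big(p(\rho_\e)-b(\rho_\e)\big)+\big(b(\rho_\e)-q_\e\big)+q_\e .
\]
The function $\dv\psi_\e$ vanishes where $q_\e>p(k_0)/2$. By \eqref{eq:conc}, the first part thus contributes $O(\e)$. By \eqref{eq:dec}, the second contributes $O(\sigma)+o(1)$. For the third we integrate by parts, replace $W$ by $w$ using the bound on $\delta_\e\nabla q_\e$, and apply \eqref{eq:prod} to $H(q_\e)$:
\begin{align*}
\int_Qq_\e\dv\psi_\e&=-\int_Q\Phi\,W^\e\cdot\nabla H(q_\e)=\int_QH(q_\e)\,w^\e\cdot\nabla\Phi+O(\sigma)+o(1)\\
&=\int_QH(p(\rho))\,K\xi\cdot\nabla\Phi+O(\sigma)+o(1).
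\end{align*}

Let $\e\to0$ and then $\sigma\to0$. As $K$ is symmetric and invertible, we arrive at
\[
\nabla H(p(\rho))=h(p(\rho))\big(\rho\vf-K^{-1}\vu\big)\quad\text{in }\mathcal D'(Q).
\]
Now let $h$ increase to $\one_{(0,\infty)}$. This gives
\[
\nabla p(\rho)=\one_{\{\rho>0\}}\big(\rho\vf-K^{-1}\vu\big),
\]
which is \eqref{eq:darcy}. The right-hand side lies in $L^2L^{3/2}$, and $p(\rho)\in L^\infty L^1$. By the Sobolev--Poincar\'e inequality, $p(\rho)\in L^2L^3$. Hence $\rho\in L^2(Q)$, the right-hand side lies in $L^2(Q)$, and $p(\rho)\in L^2(0,T;H^1(D))$. In particular, $\rho\vu\in L^1(Q)$.

\subsection{The continuity equation}
In case (i), choose $r\in(2,\gamma)$. Then $\one_{D_\e}(\rho_\e-\rho)\to0$ in $L^2L^r$ and $\vu_\e\weak\vu$ in $L^2L^{r'}$. So $\rho_\e\vu_\e\weak\rho\vu$ in $L^1(Q)$, and we pass to the limit in \eqref{eq:ren} with $b(s)=s$.

In case (ii), let $\e\to0$ in \eqref{eq:trunc}. By \eqref{eq:strong}, \eqref{eq:defect} and $\|\rho_{0,\e}-c_k(\rho_{0,\e})\|_{L^1}\lesssim k^{1-\gamma}$,
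\[
\int_Q\theta c_k(\rho)\partial_t\Phi+\rho c_k'(\rho)\vu\cdot\nabla\Phi+\int_D\theta\rho_0\Phi(0)\to0\qquad(k\to\infty).
\]
Since $\rho\vu\in L^1(Q)$, dominated convergence applies to the left-hand side.

In both cases we obtain
\[
\int_Q\theta\rho\,\partial_t\Phi+\rho\vu\cdot\nabla\Phi=-\int_D\theta\rho_0\Phi(0).
\]
Inserting \eqref{eq:darcy} gives \eqref{eq:PME} and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
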